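\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem_nonum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[Steenrod--Sitnikov homology and strong shape]{Steenrod--Sitnikov homology is not a strong shape invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $\sigma$-compact Polish space which has the strong shape of a point and non-trivial Steenrod--Sitnikov homology. This answers negatively a question of Sklyarenko and Melikhov, and shows in ZFC that strong homology does not have compact supports on Polish spaces. Moreover, the Steenrod homology of any compactum embeds into the Steenrod--Sitnikov homology of such a space. If the continuum is smaller than $\aleph_\omega$, then the invariance fails already for finite-dimensional Polish spaces.
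\end{abstract}

\maketitle

\section{Introduction}

Strong shape theory, \cite{EH, Mardesic}, replaces a metrizable space by the inverse system of its open neighborhoods in an ANR, and considers this system up to coherent homotopy. For compacta (compact metrizable spaces) the matching homology theory is that of Steenrod, \cite{Milnor}, and it is an invariant of strong shape. K.~Sitnikov, \cite{Sitnikov}, extended it to non-compact spaces by the formula
\begin{equation}\label{Sitnikov}
H_k(Y;G)=\colim_{C\subset Y\text{ compact}} H_k(C;G).
\end{equation}
With this definition, Alexander duality with \v Cech cohomology holds for arbitrary subsets of a sphere.

\v Cech cohomology depends only on the strong shape of a space. Is the same true of the Steenrod--Sitnikov homology (\ref{Sitnikov})? E.~G.~Sklyarenko regarded this question, for paracompact spaces, as a test both for the homology theory and for strong shape itself. S.~A.~Melikhov states it for metrizable spaces and records that it has been open for more than forty years; see the abstract and \S1.4 of \cite{Melikhov}, where Sklyarenko is quoted.

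The closest earlier results concern two modifications of the problem. One may change the homology theory. \emph{Strong homology}, \cite{Mardesic}, is a strong shape invariant by construction and agrees with Steenrod homology on compacta, so it would suffice to know that it has compact supports. S.~Marde\v si\'c and A.~V.~Prasolov, \cite{MP}, disproved this under the continuum hypothesis. On the other hand, N.~Bannister, J.~Bergfalk and J.~T.~Moore, \cite{BBM}, proved it consistent, relative to a weakly compact cardinal, for locally compact separable metrizable spaces. One may also change the shape theory. Melikhov, \cite{Melikhov}, introduced \emph{fine shape}, proved that (\ref{Sitnikov}) is a fine shape invariant, and distinguished fine shape from strong shape by an example based on the fundamental group. None of these results decides the original question.

Our main result is that the answer is negative, even for Polish (separable and completely metrizable) spaces. The example is explicit and needs no set-theoretic hypothesis.

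\begin{theorem_nonum}[{\bf\ref{main}}]
There exists a $\sigma$-compact Polish space $X$ with the strong shape of a point, containing two points which lie in no subcontinuum of $X$. In particular, $\tilde H_0(X;G)\neq 0$ for every abelian group $G\neq0$.
\end{theorem_nonum}

Nothing is special about degree zero: by Theorem~\ref{universal}, the Steenrod homology of any compactum embeds into the Steenrod--Sitnikov homology of a space of this kind. The space $X$ is infinite-dimensional, but its finite-dimensional pieces suffice if the continuum is not too large.

\begin{theorem_nonum}[{\bf\ref{finite-dim}}]
Suppose that $2^{\aleph_0}=\aleph_m$ with $m$ finite. Then there exist $\sigma$-compact Polish spaces $Y'$ and $Y''$ of dimension at most $m+3$ with the same strong shape, such that $H_1(Y';\Z)=0$ and $H_1(Y'';\Z)\neq0$.
\end{theorem_nonum}

We do not know whether finite-dimensional metrizable examples exist in ZFC.

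Our point of view resembles that of B.~Chorny's classification of small linear functors, \cite{Chorny}, which identifies a pro-spectrum with the filtered colimit of the functors represented by its terms. We use the unstable form of this correspondence, for which see \cite{BHH}. The strong shape of $Y$ is encoded by the functor $\hom(Y,-)$ on ANRs, and this functor is a filtered colimit of representable functors. Hence we can show that a map of such functors is trivial by contracting a space inside the representing neighborhoods, although no contraction exists inside the space itself. The functor commutes with loop spaces, so this controls all the homotopy groups of its values at once. We apply this to a tower of functors with trivial bonding maps and pass to the limit.

The spaces behind the tower are fiberwise joins of curves of the $\sin(1/x)$ type. Two classical ideas enter here. One is J.~Stallings' notion of an almost continuous function, \cite{Stallings}: every neighborhood of its graph contains the graph of a continuous function. The other is J.~Milnor's observation that a space contracts inside its join with a further factor. The new ingredient is the position of the singularities. Each curve is singular only where all the others are continuous, which allows the contraction. At the same time its singular points accumulate at those of the previous curve, along the oscillations, which prevents any compact set from crossing the join.

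The paper is organized as follows.

In Section~\ref{preliminaries} we describe strong shape by pro-representable functors and derive a criterion for a space to have the strong shape of a point. In Section~\ref{construction} we construct the joins and prove their two properties. Section~\ref{section-main} contains the main theorem, its consequences, and the reason why $X$ cannot be locally compact. The finite-dimensional examples are given in Section~\ref{section-finite}. They rely on a lemma about directed sets of cardinality $\aleph_m$, which is proved in the Appendix.

\section{Preliminaries on pro-representable functors}\label{preliminaries}

By an ANR we mean a metrizable absolute neighborhood retract. For spaces $A$ and $K$, let $\hom(A,K)$ be the Kan complex whose $k$-simplices are the continuous maps $A\times\Delta^k\to K$. We write $R^A=\hom(A,-)$.

We will use the following standard facts about an ANR $K$; see \cite[Chapter~I]{MS}. It is a retract of an open subset of a normed space. Its open subsets, its loop spaces $\Omega^kK$, and the function spaces $K^A$ for compacta $A$ are ANRs. By Borsuk's homotopy extension theorem, $\hom(A,K)\to\hom(B,K)$ is a Kan fibration whenever $B$ is closed in a metrizable space $A$.

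Let $A$ be an arbitrary subset of an ANR $M$. The open neighborhoods of $A$ in $M$ form an ANR-resolution of $A$. The \emph{strong shape} of $A$ is the isomorphism class of this inverse system in the homotopy category of pro-spaces, and it does not depend on $M$; see \cite{EH, DN, Mardesic}. Levelwise homotopy equivalences are invertible in this category. More precisely, a map of pro-spaces $\{U_i\}\to\{V_j\}$ is invertible if and only if
\[
\colim_j R^{V_j}(K)\longrightarrow\colim_i R^{U_i}(K)
\]
is a weak equivalence for every ANR $K$. This is the Yoneda lemma for pro-spaces, \cite{BHH}.

The next proposition identifies the pro-representable functor attached to $A$. It is well known, cf.\ \cite{DN}, and we include the short proof because $A$ will not be closed in $M$.

\begin{proposition}\label{pro-rep}
Let $A$ be a subset of a metrizable space $M$, and let $U$ range over the open neighborhoods of $A$. Then the restriction map $\colim_U R^U(K)\to R^A(K)$ is a weak equivalence for every ANR $K$.
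\end{proposition}

\begin{proof}
Passing to retracts, we may assume that $K$ is open in a normed space $N$. Let
\[
\varphi\colon A\to C(\Delta^k,K)\quad\text{and}\quad\psi\colon U_0\to C(\partial\Delta^k,K)
\]
be maps with $\varphi(a)|_{\partial\Delta^k}=\psi(a)$ for $a\in A$, where $U_0\supset A$ is open. We must find a map $\varphi''$ from a smaller neighborhood to $C(\Delta^k,K)$, with boundary values $\psi$, whose restriction to $A$ is homotopic to $\varphi$ relative to the boundary values.

Choose a continuous $\varepsilon\colon A\to(0,1]$ such that $2\varepsilon(a)$ is at most the distance from $\varphi(a)(\Delta^k)$ to $N\setminus K$. Every $a\in A$ has an open neighborhood $W_a\subset U_0$ such that $\|\varphi(x)-\varphi(a)\|<\varepsilon(x)$ for all $x\in W_a\cap A$. Take a locally finite partition of unity $\{\rho_a\}$ on $W=\bigcup W_a$ subordinate to $\{W_a\}$, and put $\varphi'=\sum\rho_a\varphi(a)$. Then $\|\varphi'-\varphi\|<\varepsilon$ on $A$.

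Let $e\colon C(\partial\Delta^k,N)\to C(\Delta^k,N)$ be the linear operator of radial extension, with the value $0$ at the barycenter. Its norm is at most $1$. The map
\[
\varphi''=\varphi'+e(\psi-\varphi'|_{\partial\Delta^k})\colon W\to C(\Delta^k,N)
\]
has boundary values $\psi$, and $\|\varphi''-\varphi\|<2\varepsilon$ on $A$. So the linear homotopy from $\varphi$ to $\varphi''|_A$ stays in $C(\Delta^k,K)$. The latter set is open in $C(\Delta^k,N)$, hence $\varphi''$ takes values in it on a neighborhood of $A$.
\end{proof}

In particular, a metrizable space $Y$ has the strong shape of a point if and only if the evaluation $R^Y(K)\to R^{\{p\}}(K)$ at some point $p\in Y$ is a weak equivalence for every ANR $K$.

\begin{definition}
A map $B\to A$ is \emph{inessential} if its composite with every map from $A$ to an ANR is null-homotopic.
\end{definition}

This property can be tested on the representing objects.

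\begin{lemma}\label{test}
Let $B\subset A$ be subsets of an ANR $M$. Suppose that the inclusion $B\to U$ is null-homotopic for every open $U\supset A$. Then $B\to A$ is inessential. Moreover, every such $U$ contains an open $V\supset B$ for which the inclusion $V\to U$ is null-homotopic.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro-rep}, every map from $A$ to an ANR is homotopic to a map which extends over some $U$. This proves the first claim. For the second, the identity of $U$ and a constant map $U\to U$ have homotopic restrictions to $B$. By Proposition~\ref{pro-rep}, applied to $B$ and $K=U$, they have homotopic restrictions to a neighborhood of $B$.
\end{proof}

\begin{lemma}\label{tower}
Let a metrizable space $X$ be the union of non-empty closed subsets $X_0\subset X_1\subset\cdots$, with $X_n$ contained in the interior of $X_{n+1}$. If all the inclusions $X_n\to X_{n+1}$ are inessential, then $X$ has the strong shape of a point.
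\end{lemma}

\begin{proof}
Fix $p\in X_0$, an ANR $K$ and a point of $K$. Let $F$ and $F_n$ be the fibers over this point of the evaluations of $R^X(K)$ and $R^{X_n}(K)$ at $p$. Then $F$ is the limit of the tower of fibrations $F_0\leftarrow F_1\leftarrow\cdots$, pointed by the constant maps.

For $k\geq0$, the set $\pi_kF_n$ consists of the pointed homotopy classes of maps $X_n\to\Omega^kK$. Since $\Omega^kK$ is an ANR, every map $X_{n+1}\to\Omega^kK$ is null-homotopic on $X_n$. By homotopy extension, a pointed map to an ANR which is null-homotopic is also null-homotopic as a pointed map. Therefore $\pi_kF_{n+1}\to\pi_kF_n$ is trivial for all $k$ and $n$.

It follows that $\lim$ and $\lim^1$ of these towers are trivial. Milnor's exact sequence, \cite[IX.3.1]{BK}, shows that $F$ is contractible. Thus the fibration $R^X(K)\to R^{\{p\}}(K)$ is a weak equivalence.
\end{proof}

Finally, we recall that the Steenrod homology of a compactum $C$ is related to its integral \v Cech cohomology by a natural exact sequence, \cite{Milnor},
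\begin{equation}\label{UCT}
0\to\Ext(\check H^{k+1}(C),G)\to H_k(C;G)\to\Hom(\check H^k(C),G)\to0,
\end{equation}
and similarly for the reduced groups.

\section{Construction of the fiberwise joins}\label{construction}

Let $\F$ be the set of finite subsets of $\{1,2,\dots\}$. For $s\in\F$ we denote by $|s|$ its cardinality and by $\mu(s)$ its largest element, with $\mu(\emptyset)=0$. Put
\[
z_s=\sum_{k\in s}2\cdot3^{-k},\qquad I_s=[z_s,\;z_s+3^{-\mu(s)}]\subset[0,1].
\]
The points $z_s$ are pairwise distinct. The intervals $I_s$ occur in the construction of the middle-thirds Cantor set, so any two of them are nested or disjoint, and $I_u\subset I_s$ implies $s\subset u$. Consequently
\begin{equation}\label{disjoint}
I_s\cap I_u=\emptyset\quad\text{whenever $s\neq u$ and $|s|=|u|$.}
\end{equation}

Let $g\colon\R\to[0,\infty)$ be the function which vanishes outside $(0,1)$, satisfies
\[
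g(3^{-k})=0\quad(k\geq0),\qquad g(2\cdot3^{-k})=k\quad(k\geq1),
\]
and is linear between consecutive points of these two sequences. Put $g_s(z)=g(z-z_s)$. The function $g_s$ is continuous everywhere except at $z_s$, and $g_s(z_s)=0$.

Let $L$ be the product of countably many lines, with the coordinates
\[
z,\qquad t_i\quad(i\geq0),\qquad y_s\quad(s\in\F).
\]
With the product topology, $L$ is a separable Fr\'echet space, and hence an ANR. We regard $\Delta^n$ as the set of sequences $t=(t_i)$ of non-negative numbers with sum $1$ and with $t_i=0$ for $i>n$. Its vertices are denoted by $e_0,\dots,e_n$.

\begin{definition}
For $z\in[0,1]$ and $t\in\Delta^n$ let
\[
j(z,t)=\bigl(z,\;t,\;(t_{|s|}\,g_s(z))_{s\in\F}\bigr)\in L.
\]
We define $J_n=j([0,1]\times\Delta^n)$, with the topology of a subspace of $L$. We also put $p=j(0,e_0)$ and $q=j(1,e_0)$.
\end{definition}

The map $j$ is affine in $t$, but it is not continuous. The fiber of $J_n$ over $z$ is the simplex with the vertices $j(z,e_0),\dots,j(z,e_n)$. The curve $z\mapsto j(z,e_i)$ is discontinuous exactly at the points $z_s$ with $|s|=i$. The space $J_n$ is the closed subset of $J_{n+1}$ given by $t_{n+1}=0$.

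\begin{lemma}\label{Polish}
The space $J_n$ is a $\sigma$-compact $G_\delta$-subset of $L$, and $\dim J_n\leq n+1$.
\end{lemma}

\begin{proof}
The space $J_n$ is defined by the closed condition $(z,t)\in[0,1]\times\Delta^n$ and by the countably many equations $y_s=t_{|s|}g_s(z)$. The solution set of one equation is the union of the closed set $\{z=z_s,\ y_s=0\}$ and a relatively closed subset of the open set $\{z\neq z_s\}$. So it is a $G_\delta$-set, and hence so is $J_n$.

The set $\Sigma_n=\{z_s : |s|\leq n\}$ is countable and closed. The map $j$ is continuous on $([0,1]\setminus\Sigma_n)\times\Delta^n$ and on each $\{z\}\times\Delta^n$. Therefore $J_n$ is a countable union of compact sets. Each of them embeds into $[0,1]\times\Delta^n$ by the projection, and the sum theorem of dimension theory gives the bound.
\end{proof}

The first property of the joins is that compact sets cannot cross them.

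\begin{proposition}\label{gap}
For every compact set $C\subset J_n$ there exists $z^*\in(0,1)$ such that $C$ has no point with $z=z^*$.
\end{proposition}

\begin{proof}
For each $s\in\F$ let $b_s$ be an upper bound for the coordinate $y_s$ on $C$. We construct sets $\emptyset=s_0\subset s_1\subset\dots\subset s_{n+1}$ with $|s_i|=i$ and
\begin{equation}\label{large}
g_{s_h}(z_{s_i})>(n+1)\,b_{s_h}\quad\text{for all }h<i.
\end{equation}
Suppose that $s_0,\dots,s_i$ have been chosen, and put $s_{i+1}=s_i\cup\{k\}$ with $k>\mu(s_i)$. Then $z_{s_{i+1}}=z_{s_i}+2\cdot3^{-k}$, so $g_{s_i}(z_{s_{i+1}})=k$. This exceeds $(n+1)b_{s_i}$ if $k$ is large. For $h<i$ the function $g_{s_h}$ is continuous at $z_{s_i}$, so the inequalities (\ref{large}) persist at $z_{s_{i+1}}$ if $k$ is large. This completes the induction.

Let $z^*=z_{s_{n+1}}$ and $t\in\Delta^n$. There is $h\leq n$ with $t_h\geq1/(n+1)$. By (\ref{large}), the coordinate $y_{s_h}$ of $j(z^*,t)$ is larger than $b_{s_h}$. Hence $j(z^*,t)\notin C$.
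\end{proof}

The second property is that each join contracts in every neighborhood of the next one.

\begin{proposition}\label{contraction}
For every open $U\subset L$ containing $J_{n+1}$, the inclusion $J_n\to U$ is null-homotopic. Hence the inclusion $J_n\to J_{n+1}$ is inessential.
\end{proposition}

\begin{proof}
For $s\in\F$ with $|s|=n+1$, let $j_s(z,t)$ be the point obtained from $j(z,t)$ by replacing the coordinate $y_s$ with $0$. Every $g_u$ with $u\neq s$ is continuous at $z_s$, and $L$ has the product topology. So the map $j_s\colon[0,1]\times\Delta^{n+1}\to L$ is continuous at every point of $\{z_s\}\times\Delta^{n+1}$. It agrees with $j$ on this compact set, and thus takes it into $U$. Therefore we can choose $k(s)\geq\mu(s)$ such that
\begin{equation}\label{tube}
j_s(V_s\times\Delta^{n+1})\subset U,\quad\text{where}\quad V_s=[z_s,\;z_s+3^{-k(s)}].
\end{equation}
Since $V_s\subset I_s$, these intervals are pairwise disjoint by (\ref{disjoint}).

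Let $g'_s$ be equal to $0$ on $V_s$ and to $g_s$ elsewhere. This function is continuous, since $g_s$ vanishes to the left of $V_s$ and at the right endpoint of $V_s$. Define $w\colon[0,1]\to L$ by
\[
w(z)=(z,\,e_{n+1},\,y),\qquad
y_s=\begin{cases}g'_s(z)&\text{if }|s|=n+1,\\0&\text{otherwise.}\end{cases}
\]
All coordinates of $w$ are continuous, so $w$ is continuous. Hence so is the homotopy
\[
H\colon J_n\times[0,1]\to L,\qquad H(x,\tau)=(1-\tau)\,x+\tau\,w(z(x)).
\]

We claim that $H$ takes values in $U$. Let $x=j(z,t)$ with $t\in\Delta^n$, and put $t'=(1-\tau)t+\tau e_{n+1}$. If $z$ lies in none of the intervals $V_s$, then $H(x,\tau)=j(z,t')\in J_{n+1}$. Otherwise $z$ lies in exactly one $V_s$, and then $H(x,\tau)=j_s(z,t')$, which belongs to $U$ by (\ref{tube}).

Thus the inclusion $J_n\to U$ is homotopic in $U$ to a map which factors through $[0,1]$. The last assertion follows from Lemma~\ref{test}.
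\end{proof}

\section{Failure of strong shape invariance}\label{section-main}

Let $X$ be the mapping telescope of the joins,
\[
X=\bigcup_{n\geq0}J_n\times[n,n+1]\subset L\times\R.
\]
We denote the last coordinate by $r$, and identify $p$ and $q$ with the points $(p,0)$ and $(q,0)$ of $X$.

\begin{theorem}\label{main}
The space $X$ is a $\sigma$-compact Polish space with the strong shape of a point. Every compact subset of $X$ containing $p$ and $q$ retracts onto $\{p,q\}$. In particular, $p$ and $q$ lie in no subcontinuum of $X$, and $\tilde H_0(X;G)\neq0$ for every abelian group $G\neq0$.
\end{theorem}

\begin{proof}
Put $X_n=\bigcup_{i\leq n}J_i\times[i,i+1]$. By Lemma~\ref{Polish}, this is a $\sigma$-compact $G_\delta$-subset of $L\times\R$. Hence $X$ is $\sigma$-compact, and
\[
X=\bigcap_n\bigl(X_n\cup\{r\geq n+1\}\bigr)
\]
is a $G_\delta$-set. So $X$ is Polish.

The set $X_n$ is closed in $X$, being defined by $r\leq n+1$ and $t_{n+1}=0$. It is contained in the open subset $\{r<n+2\}$ of $X$, which lies in $X_{n+1}$. Increasing the coordinate $r$ deforms $X_n$ into $J_n\times\{n+1\}$. So the inclusion $X_n\to X_{n+1}$ factors, up to homotopy, through
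\[
J_n\times\{n+1\}\longrightarrow J_{n+1}\times\{n+1\},
\]
and it is inessential by Proposition~\ref{contraction}. Lemma~\ref{tower} implies that $X$ has the strong shape of a point.

Let $C\subset X$ be a compact set containing $p$ and $q$. The coordinate $r$ is bounded on $C$, so $C$ projects onto a compact subset of some $J_n$. By Proposition~\ref{gap}, the coordinate $z$ omits a value $z^*\in(0,1)$ on $C$. Sending the points with $z<z^*$ to $p$, and those with $z>z^*$ to $q$, we obtain a retraction $C\to\{p,q\}$.

It follows that $G\cong\tilde H_0(\{p,q\};G)\to\tilde H_0(C;G)$ is injective. Such sets $C$ are cofinal among the compact subsets of $X$, so $G$ embeds into the colimit $\tilde H_0(X;G)$.
\end{proof}

The pair of points may be replaced by any compactum.

\begin{theorem}\label{universal}
Every non-empty compactum $A$ embeds into a $\sigma$-compact Polish space $X_A$ with the strong shape of a point, in such a way that $A$ is a retract of every compact subset of $X_A$ containing it. Consequently $H_k(A;G)\to H_k(X_A;G)$ is injective for all $k$ and $G$.
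\end{theorem}

\begin{proof}
Let $cA$ be the cone on $A$, and put
\[
X_A=(A\times X)\cup(cA\times\{q\})\subset cA\times X.
\]
This is a closed subset of a $\sigma$-compact Polish space. We embed $A$ as $A\times\{p\}$.

For an ANR $K$, the complex $\hom(X_A,K)$ is the pullback of the diagram
\[
\hom(A\times X,K)\longrightarrow\hom(A\times\{q\},K)\longleftarrow\hom(cA,K).
\]
The right map is a fibration. The left map is the evaluation $R^X(K^A)\to R^{\{q\}}(K^A)$, which is a weak equivalence by Theorem~\ref{main}. So $\hom(X_A,K)\to\hom(cA,K)$ is a weak equivalence. Since $cA$ is contractible, $X_A$ has the strong shape of a point.

Let $D\subset X_A$ be a compact set containing $A\times\{p\}$. Let $C\subset X$ be the union of its projection and $\{q\}$, and choose a retraction $\rho\colon C\to\{p,q\}$. Send $(a,x)\in D$ to $(a,p)$ if $\rho(x)=p$; in this case $x\neq q$, so $a\in A$. Send all other points of $D$ to one fixed point of $A\times\{p\}$. This is the required retraction, and the last assertion follows from (\ref{Sitnikov}).
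\end{proof}

\begin{corollary}
\begin{enumerate}
\item Strong homology $\bar H_*$ does not have compact supports on Polish spaces. More precisely, for every $k\geq0$ there is a $\sigma$-compact Polish space $Y$ for which $\colim_{C\subset Y}\bar H_k(C;\Z)\to\bar H_k(Y;\Z)$ is not injective.
\item A Polish space may have the strong shape of a point without having the fine shape of a point.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $Y=X_{S^k}$. Strong homology is a strong shape invariant and coincides with Steenrod homology on compacta, \cite{Mardesic}. So the target of the map is the homology of a point, while the source contains $H_k(S^k;\Z)$. This proves (1). Statement (2) follows because Steenrod--Sitnikov homology is a fine shape invariant, \cite{Melikhov}.
\end{proof}

In particular, the consistency result of \cite{BBM} cannot be extended from locally compact spaces to Polish spaces. Conversely, the space in Theorem~\ref{main} cannot be chosen locally compact. We record the standard argument.

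\begin{proposition}
If a locally compact separable metrizable space $Y$ has the integral \v Cech cohomology of a point, then $\tilde H_*(Y;G)=0$ for all $G$.
\end{proposition}

\begin{proof}
Write $Y=\bigcup C_n$, where each $C_n$ is a non-empty compactum contained in the interior of $C_{n+1}$. By Milnor's exact sequence, $\lim$ and $\lim^1$ vanish for the tower of the reduced \v Cech cohomology groups of the $C_n$, in every degree. These groups are countable, so the vanishing of $\lim^1$ implies the Mittag-Leffler condition, \cite{Gray}. A Mittag-Leffler tower with zero limit is pro-zero. Now (\ref{UCT}) gives $\colim_n\tilde H_k(C_n;G)=0$.
\end{proof}

\begin{remark}
If completeness is not required, the axiom of choice gives a shorter example. Let $B$ be a Bernstein subset of the Hilbert cube, so that both $B$ and its complement meet every Cantor set. The complement of an open neighborhood of $B$ is a countable compactum, hence a $Z$-set. So all open neighborhoods of $B$ are contractible, and $B$ has the strong shape of a point. But all compact subsets of $B$ are countable, so $\tilde H_0(B;\Z)\neq0$.
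\end{remark}

\section{Finite-dimensional examples}\label{section-finite}

The points $p$ and $q$ are joined by a path in every neighborhood of $J_1$. We now show that such paths can be chosen coherently in the neighborhoods of $J_n$, provided that $n$ is large in comparison with the number of neighborhoods.

\begin{theorem}\label{finite-dim}
Suppose that $2^{\aleph_0}=\aleph_m$ with $m$ finite. Let $Y'$ be obtained from $J_{m+2}$ by attaching an arc with the endpoints $p$ and $q$. Let $Y''$ be obtained from $J_{m+2}$ by attaching a circle at $p$. Then $Y'$ and $Y''$ are $\sigma$-compact Polish spaces of dimension at most $m+3$, and they have the same strong shape. However, $H_1(Y';\Z)=0$ and $H_1(Y'';\Z)\neq0$.
\end{theorem}

We first prove two lemmas. Put $N=m+2$. Let $I$ be the set of all sequences $i=(U_0\subset\dots\subset U_N)$ of open subsets of $L$, such that $J_n\subset U_n$ and every inclusion $U_n\to U_{n+1}$ is null-homotopic. We order $I$ by reverse inclusion and write $U_n(i)$ for the terms of $i$.

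Given open sets $W_n\supset J_n$, there is $i\in I$ with $U_n(i)\subset W_n$ for all $n$. Indeed, we may take $U_N=W_N$ and choose the remaining terms in descending order, using Proposition~\ref{contraction} and Lemma~\ref{test}. Hence $I$ is directed, and the sets $U_N(i)$ are cofinal among the neighborhoods of $J_N$. Since $L$ has a countable base, $|I|\leq\aleph_m$.

\begin{lemma}\label{coherent-path}
There exist an inverse system $\{E(i)\}_{i\in I}$ of contractible CW complexes and maps $h_i\colon E(i)\times[0,1]\to U_N(i)$, commuting strictly with the bonding maps, such that $h_i(e,0)=p$ and $h_i(e,1)=q$ for all $e\in E(i)$.
\end{lemma}

\begin{proof}
Let $T_n(i)$ be the space of paths from $p$ to $q$ in $U_n(i)$. These spaces form inverse systems over $I$, with maps $T_n\to T_{n+1}$. A null-homotopy of $U_n(i)\to U_{n+1}(i)$ joins $p$ to $q$ by a path in $U_{n+1}(i)$, and deforms all paths of $T_n(i)$ to this one, relative to the endpoints. So $T_1(i)$ is non-empty, and every map $T_n(i)\to T_{n+1}(i)$ is null-homotopic.

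By Lemma~\ref{resolution}, there is a cellular system $E$ of dimension at most $m+1$ with contractible values. We construct maps from its skeleta, $E^{(k)}\to T_{k+1}$, by induction on $k$. For $k=0$ we choose a point of $T_1(i)$ for each $0$-cell with index $i$.

Suppose that $E^{(k)}\to T_{k+1}$ has been constructed. The attaching map of a $(k+1)$-cell with index $i$ gives a map $S^k\to T_{k+1}(i)$, which becomes null-homotopic in $T_{k+2}(i)$. So the composite $E^{(k)}\to T_{k+2}$ extends over $E^{(k+1)}$. For $k=m+1$ we obtain a map $E\to T_N$, and the maps $h_i$ are its adjoints.
\end{proof}

\begin{lemma}\label{H1}
$H_1(Y';\Z)=0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the attached arc, and let $C_0\subset J_N$ be a compact set containing $p$ and $q$. Let $C$ be the set of all convex combinations of $N+1$ points of $C_0$ having the same coordinate $z$. This is a compact subset of $J_N$ containing $C_0$. Its fibers over $[0,1]$ are convex by Carath\'eodory's theorem. The sets $C\cup\alpha$ of this form are cofinal among the compact subsets of $Y'$.

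The coordinate $z$, together with the identity of $\alpha$, maps $C\cup\alpha$ to the circle $[0,1]\cup\alpha$. The non-empty fibers of this map are contractible, and the image is a proper closed subset of the circle by Proposition~\ref{gap}. The Vietoris--Begle theorem implies that $\check H^k(C\cup\alpha)=0$ for $k\geq1$. Hence $H_1(C\cup\alpha;\Z)=0$ by (\ref{UCT}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite-dim}]
The point-set properties follow from Lemma~\ref{Polish}. The space $Y''$ retracts onto the attached circle, so $H_1(Y'';\Z)\neq0$. In view of Lemma~\ref{H1}, it remains to compare the strong shapes.

The spaces $Y'$ and $Y''$ lie in the ANRs obtained from $L$ by attaching the arc and the circle respectively. Their strong shapes are therefore represented by the inverse systems
\[
U'(i)=U_N(i)\cup\text{arc},\qquad U''(i)=U_N(i)\cup\text{circle}.
\]
With $E$ and $h_i$ as in Lemma~\ref{coherent-path}, let $W(i)$ be obtained from $U_N(i)$ by attaching $E(i)\times[0,1]\times[0,1]$ along the map
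\[
(e,\tau,0)\mapsto p,\qquad(e,\tau,1)\mapsto h_i(e,\tau).
\]
For $\tau=0,1$, let $W^\tau(i)\subset W(i)$ be the union of $U_N(i)$ and $E(i)\times\{\tau\}\times[0,1]$. At these two values of $\tau$ the attaching map does not depend on $e$. So we may collapse $E(i)$ to a point, and we obtain maps of inverse systems
\[
U''(i)\longleftarrow W^0(i)\longrightarrow W(i)\longleftarrow W^1(i)\longrightarrow U'(i).
\]
All four maps are homotopy equivalences by the gluing lemma, since $E(i)$ is contractible. Hence $U'$ and $U''$ are isomorphic in the homotopy category of pro-spaces.
\end{proof}

\appendix

\section{Finite-dimensional resolutions of directed sets}

Here we prove the lemma used in Section~\ref{section-finite}. It is the topological form of the theorem of R.~Goblot, \cite{Goblot}, that $\lim^k$ vanishes for $k\geq m+2$ on a directed set of cardinality $\aleph_m$. The induction is the usual one; see also \cite{Mitchell}.

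Let $I$ be a directed set. For $i\in I$, let $\ast_i$ be the inverse system whose value at $l$ is a point if $l\leq i$, and is empty otherwise. For a space $Z$, maps from $Z\times\ast_i$ to an inverse system $T$ are the same as maps $Z\to T(i)$.

An inverse system $E$ is \emph{cellular of dimension at most $d$} if it has a filtration by skeleta
\[
\emptyset=E^{(-1)}\subset E^{(0)}\subset\dots\subset E^{(d)}=E,
\]
where $E^{(k)}$ is obtained from $E^{(k-1)}$ by attaching cells $D^k\times\ast_i$ along $S^{k-1}\times\ast_i$. We call $i$ the \emph{index} of such a cell. The values of $E$ are CW complexes.

\begin{lemma}\label{resolution}
If $|I|\leq\aleph_m$ with $m$ finite, then there exists a cellular system $E$ of dimension at most $m+1$ such that $E(l)$ is contractible for all $l\in I$.
\end{lemma}

\begin{proof}
Let $B\subset I$ be a directed subset. A \emph{resolution} of $B$ is a cellular system whose value at $l$ is contractible if $l\leq b$ for some $b\in B$, and is empty otherwise. If $B\subset B'$, then any resolution of $B$ admits a map to any resolution of $B'$ which preserves the skeleta. This map is constructed one skeleton at a time, since the target is contractible at the index of every cell of the source.

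We show by induction on $m$ that every directed $B\subset I$ with $|B|\leq\aleph_m$ has a resolution of dimension at most $m+1$. If $B$ is countable, choose a cofinal sequence $b_0\leq b_1\leq\cdots$ and take the mapping telescope of $\ast_{b_0}\to\ast_{b_1}\to\cdots$.

Now let $|B|=\aleph_m$ with $m\geq1$. Write $B$ as the union of a continuous increasing chain of directed subsets $B_\alpha$, $\alpha<\omega_m$, each of cardinality at most $\aleph_{m-1}$. Choose resolutions $E_\alpha$ of $B_\alpha$ of dimension at most $m$. We construct an increasing chain of resolutions $F_\alpha$ of $B_\alpha$ of dimension at most $m+1$, starting with $F_0=E_0$ and taking unions at the limit ordinals.

Given $F_\alpha$, let $F_{\alpha+1}$ be the double mapping cylinder of skeleton-preserving maps
\[
F_\alpha\longleftarrow E_\alpha\longrightarrow E_{\alpha+1}.
\]
It is obtained from $F_\alpha$ by adding cells of dimension at most $m+1$. If $E_\alpha(l)$ is non-empty, then all three values at $l$ are contractible, and so is $F_{\alpha+1}(l)$. Otherwise $F_{\alpha+1}(l)=E_{\alpha+1}(l)$. Thus $F_{\alpha+1}$ is a resolution of $B_{\alpha+1}$.

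An increasing union of contractible subcomplexes is contractible. Hence $F_\alpha$ is a resolution of $B_\alpha$ at the limit ordinals as well, and $\bigcup_\alpha F_\alpha$ is a resolution of $B$. Taking $B=I$ completes the proof.
\end{proof}

\end{document}
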